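\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A.\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A sharp criterion for degenerate homogenization]{A sharp criterion for the homogenization of periodic linear degenerate PDEs}
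\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hairer and Pardoux proved that a degenerate periodic diffusion homogenizes if H\"ormander's condition holds on an accessible open set and the Jacobian of the flow satisfies a first moment bound. We assume only that the coefficients are smooth and that the unperturbed diffusion on the torus satisfies Doeblin's condition. We show that the recentred process then always converges to a Brownian motion, whose covariance has its range spanned by the loops in the support of the invariant measure.

The existence of an effective drift is governed by two positive exponents $\alpha$ and $\beta$, which measure the expansion and the contraction of the flow in the directions missed by the noise. The moment bound of Hairer and Pardoux implies $\alpha>1$. We prove that $\alpha+\beta>1$ is enough. For every pair with $\alpha+\beta\le1$ we construct a counterexample in dimension two which satisfies all their other hypotheses. The results are applied to elliptic and parabolic PDEs.
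\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the limit as $\eps\to0$ of the Dirichlet problem
\begin{equation}\label{ellip}
\cL_\eps u^\eps+f\Bigl(x,\frac x\eps\Bigr)u^\eps=0\ \text{ in }D,\qquad u^\eps=g\ \text{ on }\partial D,
\end{equation}
and of the Cauchy problem
\begin{equation}\label{parab}
\partial_tu^\eps=\cL_\eps u^\eps+\Bigl[\frac1\eps e\Bigl(\frac x\eps\Bigr)+f\Bigl(x,\frac x\eps\Bigr)\Bigr]u^\eps\ \text{ in }\R^d,\qquad u^\eps(0,\cdot)=g,
\end{equation}
where
\[
\cL_\eps=\frac12\sum_{i,j}a_{ij}\Bigl(\frac x\eps\Bigr)\partial_i\partial_j+\Bigl[\frac1\eps b\Bigl(\frac x\eps\Bigr)+c\Bigl(\frac x\eps\Bigr)\Bigr]\cdot\nabla .
\]
The coefficients are periodic, and $a=\sigma\sigma^*$ may be singular everywhere or vanish on an open set. We define $u^\eps$ by the Feynman--Kac formula, so the problem is to find the limit of the diffusion $X^{x,\eps}$ generated by $\cL_\eps$.

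If $a$ is uniformly elliptic and $b$ is centred, the limit is a Brownian motion with drift; see \cite{Fre,BLP,Par}, and \cite{DP} for hypoelliptic operators. The work closest to ours is that of Hairer and Pardoux \cite{HP}. Their Theorem~3.1 gives the same conclusion under four assumptions. Three of them are smoothness (H.1), the strong H\"ormander condition on an open subset of the torus $\T^d$ accessible from every point (H.2), and the centring of $b$ (H.4). The remaining one is
\begin{equation}\tag{H.3}\label{H3}
\inf_{t>0}\ \sup_{x\in\T^d}\E\bigl(|J^x_t|\,;\ \tau^x_V\ge t\bigr)<1 ,
\end{equation}
where $J^x_t$ is the Jacobian of the flow and $\tau_V^x$ is the hitting time of the set $V$ on which the parabolic H\"ormander condition holds. Semilinear versions appear in \cite{SRP,PS}. Sandri\'c and Valenti\'c \cite{SV} gave a different proof under ellipticity on an accessible open set. They allow rough coefficients, which we do not. They dispense with \eqref{H3} when $c=0$, but keep it when $c\neq0$.

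We determine what is true without (H.2) and \eqref{H3}. Besides smoothness, we assume only Doeblin's condition for the diffusion on $\T^d$ with drift $b$. Let $v(\eps)$ be the mean velocity of the diffusion with drift $b+\eps c$. We attach to $(b,\sigma)$ two exponents $\alpha,\beta\in(0,\infty]$, defined by the positive and negative moments of the Jacobian on the kernel of the Malliavin matrix, and we prove the following.
\begin{itemize}
\item The process $X^{x,\eps}_t-\eps^{-1}v(\eps)t$ always converges to a Brownian motion. The function $v$ has an expansion at $0$ to every order less than $\alpha+\beta$. Hence homogenization holds as soon as
\[
\alpha+\beta>1,
\]
whereas \eqref{H3} implies $\alpha>1$. It also holds, whatever the exponents, for operators in divergence form (Theorem~\ref{th:homo}).
\item The threshold is exact. For all $\alpha,\beta>0$ with $\alpha+\beta\le1$, there are coefficients on $\T^2$ with these exponents which satisfy (H.1), (H.2) and (H.4), and for which $|X^{x,\eps}_t|\to\infty$ (Theorem~\ref{th:counter}). In particular, the theorem of \cite{HP} is false if \eqref{H3} is simply deleted.
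\item The description in \cite{HP} of the range of the effective diffusivity by loops in the support of the invariant measure needs neither (H.2) nor \eqref{H3} nor centring (Theorem~\ref{th:image}).
\end{itemize}

The main difficulty is that the corrector need not be Lipschitz when $\alpha<1$. We make up for this with regularity of the invariant measure. Both regularities come from a spectral gap on all H\"older--Zygmund spaces of order $s\in(-\beta,\alpha)$, uniform in $\eps$ (Theorem~\ref{th:gap}).

Several ideas are borrowed. Deducing the differentiability of invariant measures from a spectral gap is the method of \cite{GL,HM}. Dyadic decompositions are a standard way of bounding essential spectral radii \cite{BT}, and moments of the cotangent cocycle were used for this purpose for random volume preserving maps in \cite{BFP,DD}. The counterexample uses homogeneous harmonic functions of the kind found in \cite{BS}. Qian \cite{Qian} also recovers drift corrections as derivatives of invariant averages, under contraction or controllability assumptions. That paper contains a degenerate diffusion on $\R$, not of Doeblin type, with an invariant average that is not twice differentiable in a parameter.

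Section~\ref{s:prelim} introduces the exponents and proves the spectral gap. The homogenization theorem is in Section~\ref{s:homo}, and the range of the effective diffusivity is identified in Section~\ref{s:image}. Sections~\ref{s:ell} and~\ref{s:par} treat \eqref{ellip} and \eqref{parab}. The counterexamples are built in Section~\ref{s:ex}.

\section{Assumptions and preliminary results}\label{s:prelim}

For $x\in\R^d$ and $|\eps|\le1$, let $Z^{x,\eps}$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
dZ_t=(b+\eps c)(Z_t)\,dt+\sum_{j=1}^m\sigma_j(Z_t)\,dW^j_t,\qquad Z_0=x .
\end{equation}
For $\eps>0$, the process $X^{x,\eps}_t=\eps Z^{x/\eps,\eps}_{t/\eps^2}$ has generator $\cL_\eps$. The projection of $Z^{x,\eps}$ on $\T^d=\R^d/\Z^d$ has transition probabilities $p_\eps(t;x,\cdot)$, semigroup $P^\eps_t$ and generator $L_\eps=L+\eps c\cdot\nabla$. We omit the index $\eps$ when $\eps=0$. The letters $K$ and $\delta$ denote positive constants which may change from line to line.

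\begin{assumption}\label{a1}
The maps $b$, $c$ and $\sigma=(\sigma_1,\dots,\sigma_m)$ are smooth and $\Z^d$-periodic.
\end{assumption}

By \cite[Chapter~4]{Kun}, $Z^{x,\eps}_t$ is then smooth in $(x,\eps)$, and $x\mapsto Z^{x,\eps}_t$ induces a diffeomorphism $\phi^\eps_t$ of $\T^d$. The supremum norms of the derivatives of $\phi^\eps_t$ and of its inverse have moments of all orders, uniformly for $|\eps|\le1$ and bounded $t$.

\begin{assumption}[Doeblin's condition]\label{a2}
There is a probability measure $\mu$ on $\T^d$ such that $\sup_x\|p(t;x,\cdot)-\mu\|_{\mathrm{TV}}\to0$ as $t\to\infty$.
\end{assumption}

These two assumptions are in force throughout. Note that \ref{a2} concerns $\eps=0$ only, and that it follows from (H.1) and (H.2) by \cite[Section~2]{HP}. The convergence in \ref{a2} is automatically exponential, and $\mu$ is the only invariant probability measure. Since $\phi_t$ preserves null sets, starting from Lebesgue measure shows that $\mu$ is absolutely continuous. Let $S$ be its closed support. By invariance and continuity, almost surely $\phi_t(S)\subset S$ for all $t$.

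The Jacobian and the Malliavin matrix of \eqref{sde} are
\[
J_t=J^{x,\eps}_t=\nabla_xZ^{x,\eps}_t,\qquad M_t=M^{x,\eps}_t=\int_0^tJ_tJ_u^{-1}a(Z_u)(J_tJ_u^{-1})^*\,du .
\]
For $s\in\R$ we set, with $\sup\emptyset=0$,
\[
w_s(J,M)=\sup\bigl\{|J^*\eta|^s:\ |\eta|=1,\ M\eta=0\bigr\},\qquad
\Lambda_s(t)=\sup_{x}\E\,w_s(J^x_t,M^x_t),
\]
and
\[
\cI=\Bigl\{s\in\R:\ \inf_{t>0}\Lambda_s(t)<1\Bigr\}.
\]
The set $\cI$ does not depend on $c$.

\begin{lemma}\label{le:interval}
The set $\cI$ is an open interval, and $\Lambda_s(t)\to0$ as $t\to\infty$ for $s\in\cI$.
\end{lemma}

\begin{proof}
Let $J'$ and $M'$ be the matrices of the time interval $[t,t+u]$. Then
\begin{equation}\label{cocycle}
J_{t+u}=J'J_t,\qquad M_{t+u}=J'M_tJ'^*+M' .
\end{equation}
If $M_{t+u}\eta=0$, then $M'\eta=0$ and $M_tJ'^*\eta=0$. Hence $w_s(J_{t+u},M_{t+u})\le w_s(J_t,M_t)\,w_s(J',M')$, and the Markov property gives $\Lambda_s(t+u)\le\Lambda_s(t)\Lambda_s(u)$. As $\Lambda_s$ is locally bounded, $s\in\cI$ if and only if $\Lambda_s(t)\to0$. The function $s\mapsto\Lambda_s(t)$ is finite and convex, hence continuous, so $\cI$ is convex and open.
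\end{proof}

\begin{proposition}\label{pr:zero}
We have $0\in\cI$. In other words, $\sup_x\P(\det M^x_t=0)\to0$ as $t\to\infty$.
\end{proposition}

As no bracket condition is assumed, we need a form of Sard's theorem on Wiener space. Let $\cH$ be the Cameron--Martin space and $\mathbb B$ its closed unit ball. A Borel functional $F$ with values in $\R^d$ is \emph{continuously $\cH$-differentiable} if, for almost every $\omega$, the map $h\mapsto F(\omega+h)$ is of class $\cC^1$ on $\cH$. Its derivative at $0$ is written $DF(\omega)$. The variable $F=Z^x_t$ has such a version, and $DF\,DF^*=M^x_t$ almost surely; see \cite{CFV} or \cite[Chapter~20]{FV}.

\begin{lemma}\label{le:sard}
Let $F$ be continuously $\cH$-differentiable, with $\rk DF\le r<d$ almost surely. Then there is a Lebesgue null set which contains $F(\omega)$ for almost every $\omega$ such that $\rk DF(\omega)=r$.
\end{lemma}

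\begin{proof}
By the Cameron--Martin theorem and continuity, there is a Borel set $\Omega_0$ of full measure on which $h\mapsto F(\omega+h)$ is $\cC^1$ and has rank at most $r$ at every $h$. Let $\omega\in\Omega_0$ with $\rk DF(\omega)=r$. Split the coordinates as $F=(F',F'')\in\R^r\times\R^{d-r}$, with $DF'(\omega)$ onto. By the constant rank theorem, near $h=0$ the map $h\mapsto F'(\omega+h)$ is open and $F''(\omega+h)$ is a $\cC^1$ function of $F'(\omega+h)$. So there are positive rationals $\rho,k$ and a closed rational ball $B\subset\R^r$ such that
\begin{gather*}
|F''(\omega+h)-F''(\omega+h')|\le k\,|F'(\omega+h)-F'(\omega+h')|\quad\text{for }h,h'\in3\rho\mathbb B,\\
F'(\omega)\in B\subset\overline{F'(\omega+\rho\mathbb B)} .
\end{gather*}
There are countably many choices of the splitting and of $\rho,k,B$. Fix one, and let $E\subset\Omega_0$ be the set where these properties hold. It is Borel because $\cH$ is separable.

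For $\omega\in E$ and $y\in B$, put $G_\omega(y)=\lim_n F''(\omega+h_n)$, where $h_n$ is any sequence in $3\rho\mathbb B$ with $F'(\omega+h_n)\to y$. This defines a Lipschitz function on $B$ whose graph contains $F(\omega)$. The $h_n$ can be chosen measurably in a countable dense subset of $\rho\mathbb B$. Therefore $\omega\mapsto G_\omega\in\cC(B;\R^{d-r})$ is measurable, and
\begin{equation}\label{locconst}
G_\omega=G_{\omega'}\quad\text{if }\omega,\omega'\in E\text{ and }\omega-\omega'\in2\rho\mathbb B .
\end{equation}
Graphs are null sets, so it suffices to show that the image of $\P|_E$ under $G$ is purely atomic.

Suppose that its non-atomic part has mass $\delta>0$. For every $n$ there are Borel sets $E_1,\dots,E_n\subset E$ of probability $\delta/n$ with disjoint images under $G$. By \eqref{locconst}, the sets $E_i+\rho\mathbb B$ are disjoint. Let $\mathcal N$ be the standard normal distribution function, and define $z_n$ by $\mathcal N(z_n)=\delta/n$. The Gaussian isoperimetric inequality \cite{Bor} says that each $E_i+\rho\mathbb B$ has inner probability at least $\mathcal N(z_n+\rho)$. Thus $1\ge\delta\,\mathcal N(z_n+\rho)/\mathcal N(z_n)$. This is absurd, since the ratio tends to infinity as $z_n\to-\infty$.
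\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:zero}]
Let $r$ be the largest integer such that $\P(\rk M^{x_0}_{t_0}\ge r)>0$ for some $x_0\in S$ and $t_0>0$. The rank is lower semicontinuous, so by Fatou's lemma $\P(\rk M^x_{t_0}\ge r)\ge\delta$ for all $x$ in a neighbourhood $O$ of $x_0$. We have $\mu(O)>0$, and by \ref{a2} there is $t_1$ with $p(t_1;x,O)\ge\mu(O)/2$ for all $x$. By \eqref{cocycle}, the rank over a time interval is at least the rank over any subinterval. Hence
\[
\sup_x\P(\rk M^x_t<r)\le\bigl(1-\delta\mu(O)/2\bigr)^n\qquad\text{for }t\ge n(t_0+t_1).
\]
It remains to see that $r=d$. By maximality, $\rk M^{x_0}_t\le r$ almost surely for every $t$. If $r<d$, Lemma~\ref{le:sard} gives null sets $N_t$ with $p(t;x_0,N_t)\to1$. Since $\mu(N_t)=0$, this contradicts \ref{a2}.
\end{proof}

We can therefore define the \emph{exponents} $\alpha,\beta\in(0,\infty]$ by
\[
\cI=(-\beta,\alpha).
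\]
The next two assumptions are used only where they are mentioned.

\begin{assumption}\label{a3}
Either $\alpha+\beta>1$, or the distribution $\dv(c\mu)$ is a finite signed measure.
\end{assumption}

\begin{assumption}\label{a4}
The mean of $b$ under $\mu$ is zero.
\end{assumption}

The second alternative in \ref{a3} holds if $c=0$, or if the density of $\mu$ has bounded variation. This covers $L=\frac12\dv((a+H)\nabla)$ with $H$ antisymmetric, for which $\mu$ is Lebesgue measure.

\begin{remark}\label{re:compare}
Let $V$ be the open set where the parabolic H\"ormander condition holds, the brackets being formed with the Stratonovich drift. By Malliavin's theorem \cite[Section~2.3]{Nua}, $M^x_t$ is almost surely invertible for $x\in V$ and $t>0$. By \eqref{cocycle} and the Markov property at rational times, it is almost surely invertible on $\{\tau^x_V<t\}$ for every $x$. Hence, for $s\ge0$,
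\[
\Lambda_s(t)\le\sup_x\E\bigl(|J^x_t|^s;\ \tau^x_V\ge t\bigr),\qquad
\Lambda_{-s}(t)\le\sup_x\E\bigl(|(J^x_t)^{-1}|^s;\ \tau^x_V\ge t\bigr).
\]
So $\alpha+\beta>1$ if the analogue of \eqref{H3} holds both for $|J|^s$ and for $|J^{-1}|^{1-s}$, for some $s\in(0,1)$. Condition \eqref{H3} itself gives $\alpha>1$.
\end{remark}

We now turn to the spectral gap. Fix a smooth even function $\psi_0$ on $\R^d$, equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$. For $n\ge0$ let $\Pi_n$ be the Fourier multiplier with symbol $\psi_0(2^{-n}\eta)$, and let $\Pi_n=0$ for $n<0$. Put
\[
\Delta_n=\Pi_n-\Pi_{n-1},\qquad\tilde\Delta_n=\Pi_{n+1}-\Pi_{n-2},
\]
so that $\tilde\Delta_n\Delta_n=\Delta_n$. For $n\ge2$ their symbols are $\psi(2^{-n}\eta)$ and $\tilde\psi(2^{-n}\eta)$, with $\psi$ supported in $\{\frac12\le|\eta|\le2\}$ and $\tilde\psi$ in $\{\frac14\le|\eta|\le4\}$. The H\"older--Zygmund space $\cB^s$ consists of the distributions on $\T^d$ with
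\[
\|f\|_s=\sup_{n\ge0}2^{ns}\|\Delta_nf\|_\infty<\infty .
\]
Recall that $\cB^s\subset\cC(\T^d)$ for $s>0$, that $L^\infty\subset\cB^s$ for $s\le0$, and that $c\cdot\nabla$ is bounded from $\cB^s$ to $\cB^{s-1}$. We write $\|\cdot\|_{s\to s}$ and $\|\cdot\|_{\infty\to\infty}$ for the operator norms on $\cB^s$ and $L^\infty$.

\begin{theorem}\label{th:gap}
For small $|\eps|$, the semigroup $P^\eps_t$ has a unique invariant probability measure $\mu_\eps$. For each $s\in(-\beta,\alpha)$ there are $K,\gamma,\eps_0>0$ such that, for $|\eps|\le\eps_0$, integration against $\mu_\eps$ extends to a functional on $\cB^s$ satisfying
\[
|\mu_\eps(f)|\le K\|f\|_s,\qquad\|P^\eps_tf-\mu_\eps(f)\|_s\le Ke^{-\gamma t}\|f\|_s\qquad(t\ge0).
\]
\end{theorem}

The proof uses two lemmas. The first one is a routine bound.

\begin{lemma}\label{le:apriori}
For every integer $r\ge0$, uniformly for $|\eps|\le1$ and bounded $t$,
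\begin{equation}\label{offdiag}
\|\Delta_kP^\eps_t\tilde\Delta_n\|_{\infty\to\infty}\le K2^{-r|k-n|}.
\end{equation}
With the same uniformity, $P^\eps_t$ is bounded on every $\cB^s$, and
\begin{equation}\label{duhamel}
\|(P^\eps_t-P_t)f\|_{s-\theta}\le K|\eps|^\theta\|f\|_s\qquad(0\le\theta\le1).
\end{equation}
\end{lemma}

\begin{proof}
By the moment bounds on the flow, $P^\eps_t$ is bounded on $\cC^r$, and its adjoint
\[
f\mapsto\E\bigl[f\circ(\phi^\eps_t)^{-1}\det\nabla(\phi^\eps_t)^{-1}\bigr]
\]
is bounded on $W^{r,1}$. In particular $P^\eps_t$ acts on distributions. Bernstein's inequalities give \eqref{offdiag} from the first bound if $k\ge n$, and from the second one by duality if $k<n$. Boundedness on $\cB^s$ follows by writing $f=\sum_n\tilde\Delta_n\Delta_nf$ and taking $r>|s|$. This gives \eqref{duhamel} for $\theta=0$. The formula $P^\eps_t-P_t=\eps\int_0^tP^\eps_{t-u}\,c\cdot\nabla P_u\,du$ gives it for $\theta=1$. For the other values, use $\|\cdot\|_{s-\theta}\le\|\cdot\|_s^{1-\theta}\|\cdot\|_{s-1}^\theta$.
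\end{proof}

The second lemma is the key estimate. It says that high frequencies survive only in the kernel of the Malliavin matrix.

\begin{lemma}\label{le:high}
Let $p<s<q$. There is $K_0$, independent of $t$, such that for every $t>0$
\[
\limsup_{N\to\infty,\ \eps\to0}\|P^\eps_t(1-\Pi_N)\|_{s\to s}\le K_0\bigl(\Lambda_p(t)+\Lambda_q(t)\bigr).
\]
The value $\eps=0$ is allowed in the upper limit.
\end{lemma}

\begin{proof}
Let $K_1$ be the product of the $L^1$ norms of the inverse Fourier transforms of $\psi$ and $\tilde\psi$. We claim that for all $l\in\Z$ and $r\in\R$,
\begin{equation}\label{claim}
\limsup_{n\to\infty,\ \eps\to0}\|\Delta_{n+l}P^\eps_t\tilde\Delta_n\|_{\infty\to\infty}\le K_18^{|r|}2^{-lr}\Lambda_r(t).
\end{equation}
This is enough. Indeed,
\[
\|P^\eps_t(1-\Pi_N)\|_{s\to s}\le\sum_{l\in\Z}2^{ls}\sup_{n>N}\|\Delta_{n+l}P^\eps_t\tilde\Delta_n\|_{\infty\to\infty},
\]
and \eqref{offdiag} allows us to take the upper limit term by term. We then use \eqref{claim} with $r=q$ for $l\ge0$ and with $r=p$ for $l<0$.

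To prove \eqref{claim} we rotate the noise, as in Mehler's formula. Let $W'$ be an independent copy of $W$, and let $Z(x,\vartheta)$ be the solution at time $t$ of \eqref{sde} driven by $W\cos\vartheta+W'\sin\vartheta$. Its law does not depend on $\vartheta$. Treating $\vartheta$ as an extra state variable, we see that $Z(x,\vartheta)$ is smooth in $(x,\vartheta)$, with second derivatives bounded in $L^1(\P)$ uniformly in $x,\vartheta,\eps$. Write $Z,J,M$ for $Z^{x,\eps}_t,J^{x,\eps}_t,M^{x,\eps}_t$. Variation of constants gives
\[
G:=\partial_\vartheta Z(x,0)=J_t\int_0^tJ_u^{-1}\sigma(Z_u)\,dW'_u .
\]
Conditionally on $W$, this vector is centred Gaussian with covariance $M$. By Taylor's formula,
\[
\E\,|Z(x+h,\vartheta)-Z-Jh-\vartheta G|\le K(|h|^2+\vartheta^2)\qquad(h\in\R^d,\ \vartheta\in\R).
\]

Let $\|f\|_\infty\le1$ and $f_n=\tilde\Delta_nf$, so that $\|\nabla f_n\|_\infty\le K2^n$. Take $\vartheta=\lambda2^{-n}$, where $\lambda>0$. Then
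\[
\bigl|P^\eps_tf_n(x+h)-\E f_n(Z+Jh+\lambda2^{-n}G)\bigr|\le K2^n\bigl(|h|^2+\lambda^24^{-n}\bigr).
\]
We integrate in $h$ against the convolution kernel of $\Delta_{n+l}$, for $n$ large. The error term contributes at most $K2^{-n}(4^{-l}+\lambda^2)$. In the main term, given $W$, the integrations in $h$ and $G$ apply to $f$ the multiplier with symbol $\varpi(2^{-n}\eta)$, where
\[
\varpi(\zeta)=\tilde\psi(\zeta)\,\psi(2^{-l}J^*\zeta)\,\exp\bigl(-\tfrac12\lambda^2\langle M\zeta,\zeta\rangle\bigr),
\]
and evaluate the result at $Z$. Let $F_\lambda(J,M)$ be the $L^1(\R^d)$ norm of the inverse Fourier transform of $\varpi$. It is unchanged by dilations of $\varpi$, so
\[
\|\Delta_{n+l}P^\eps_t\tilde\Delta_n\|_{\infty\to\infty}\le\sup_x\E F_\lambda(J^{x,\eps}_t,M^{x,\eps}_t)+K2^{-n}(4^{-l}+\lambda^2).
\]

The function $F_\lambda$ is continuous in $(J,M)$. The second factor of $\varpi$ comes from $\psi$ by a linear change of variables, and the third is the Fourier transform of a probability measure. Hence $F_\lambda\le K_1$. Increasing $\lambda$ amounts to a further convolution with a Gaussian law, so $F_\lambda$ is nonincreasing in $\lambda$. By dominated convergence, $\E F_\lambda(J^{x,\eps}_t,M^{x,\eps}_t)$ is continuous on $\T^d\times[-1,1]$. The left side of \eqref{claim} is therefore at most $\sup_x\E F_\lambda(J^x_t,M^x_t)$, for every $\lambda$.

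Now let $\lambda\to\infty$. If $\ker M$ misses the compact support of $\tilde\psi(\zeta)\psi(2^{-l}J^*\zeta)$, then $\varpi\to0$ with all its derivatives, and $F_\lambda(J,M)\to0$. Otherwise $\ker M$ contains a unit vector $\eta$ with $2^{l-3}\le|J^*\eta|\le2^{l+3}$, and then $8^{|r|}2^{-lr}w_r(J,M)\ge1$. In both cases
\[
\lim_{\lambda\to\infty}F_\lambda(J,M)\le K_18^{|r|}2^{-lr}w_r(J,M).
\]
So the continuous functions $x\mapsto\bigl(\E F_\lambda(J^x_t,M^x_t)-K_18^{|r|}2^{-lr}\Lambda_r(t)\bigr)^+$ decrease to zero. By Dini's theorem they do so uniformly, which proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Choose $p<s<q$ in $\cI$. By Lemmas~\ref{le:interval} and~\ref{le:high}, for every large $T$ there are $N$ and $\eps_1>0$ such that
\begin{equation}\label{eighth}
\|P^\eps_T(1-\Pi_N)\|_{s\to s}\le\tfrac18\qquad(|\eps|\le\eps_1).
\end{equation}
Let $[\,\cdot\,]$ be the operator norm on the quotient of $\cB^s$ by the constants.

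We first show that $[P_t]\to0$. Write $P_T=\mathsf F+\mathsf H$ with $\mathsf F=P_T\Pi_N$. Then $\|\mathsf H\|_{s\to s}\le\frac18$, and $\mathsf F$ is bounded from $\cB^s$ to $L^\infty$ and from $L^\infty$ to $\cB^s$. We have
\[
P_T^n=\mathsf H^n+\sum_{j<n}P_T^{n-1-j}\,\mathsf F\,\mathsf H^j=\mathsf H^n+\sum_{j<n}\mathsf H^j\,\mathsf F\,P_T^{n-1-j}.
\]
By \ref{a2}, $\|P_T^kf-\mu(f)\|_\infty\le K\varrho^k\|f\|_\infty$ for some $\varrho\in(\frac18,1)$. If $s\le0$, we use the first expansion and $L^\infty\subset\cB^s$. If $s>0$, we apply the second expansion to $f-\mu(f)$ and use $\cB^s\subset L^\infty$. In both cases $[P_T^n]\le Kn\varrho^n$, so $[P_t]\to0$.

We can thus choose $T$ so that $[P_T]\le\frac18$ and \eqref{eighth} holds. By \eqref{duhamel},
\[
\|(P^\eps_T-P_T)\Pi_N\|_{s\to s}\le K2^N|\eps| .
\]
Hence $[P^\eps_T]\le\frac38+K2^N|\eps|\le\frac12$ for small $|\eps|$, and $[P^\eps_t]\le Ke^{-\gamma t}$. The operator $P^\eps_u-1$ annihilates constants, so $\|P^\eps_{t+u}f-P^\eps_tf\|_s\le Ke^{-\gamma t}\|f\|_s$ for $0\le u\le1$. Therefore $P^\eps_tf$ converges in $\cB^s$ to a constant $\mu_\eps(f)$, with the stated bounds.

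By Proposition~\ref{pr:zero} this applies to some $s>0$. By density, $P^\eps_tf$ then converges uniformly to a constant for every continuous $f$. That constant is the integral of $f$ against a probability measure, which is the only invariant one.
\end{proof}

For $f\in\cB^s$ with $s\in\cI$, we define, by integration in the sense of distributions,
\[
R_\eps f=\int_0^\infty\bigl(P^\eps_tf-\mu_\eps(f)\bigr)dt,\qquad\hat f_T=\int_0^T\bigl(P_tf-\mu(f)\bigr)dt,\qquad\hat f=Rf .
\]
The operators $R_\eps$ are bounded on $\cB^s$, and $\hat f_T\to\hat f$ in $\cB^s$. If $f$ is smooth or $\cC^1$, so is $\hat f_T$.

\begin{corollary}\label{co:response}
\textup{(i)} Let $q\in\cI$, $f\in\cB^q$ and $0\le s<q+\beta$. Then, as $\eps\to0$,
\[
\mu_\eps(f)=\sum_{0\le j\le s}\eps^j\mu\bigl((c\cdot\nabla R)^jf\bigr)+O(|\eps|^s).
\]
In particular $\mu_\eps\to\mu$ weakly, and $R_\eps f\to Rf$ uniformly if $f$ is H\"older continuous.

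\textup{(ii)} Under \ref{a3}, for every $f\in\cC^1(\T^d)$,
\[
\lim_{\eps\to0}\frac{\mu_\eps(f)-\mu(f)}\eps=\lim_{T\to\infty}\int c\cdot\nabla\hat f_T\,d\mu ,
\]
and both limits exist.
\end{corollary}

\begin{proof}
(i) Suppose first that $s<1$, and put $u=\sum_{n\ge0}(P_nf-\mu(f))\in\cB^q$. Then $f-\mu(f)=u-P_1u$ and $\mu_\eps(u)=\mu_\eps(P^\eps_1u)$, so
\[
\mu_\eps(f)-\mu(f)=\mu_\eps\bigl((P^\eps_1-P_1)u\bigr).
\]
This is $O(|\eps|^s)$ by \eqref{duhamel}, since $q-s\in\cI$.

If $s\ge1$, then $q-1\in\cI$. For $u=Rf$ we have $L_\eps u=\mu(f)-f+\eps c\cdot\nabla u\in\cB^{q-1}$. Dividing the identity $P^\eps_Tu-u=\int_0^TP^\eps_tL_\eps u\,dt$ by $T$ and letting $T\to\infty$, we get $\mu_\eps(L_\eps u)=0$. That is,
\[
\mu_\eps(f)=\mu(f)+\eps\,\mu_\eps(c\cdot\nabla Rf).
\]
The expansion follows by induction on $\lfloor s\rfloor$. The weak convergence follows by density, and the convergence of $R_\eps f$ by dominated convergence.

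(ii) If $\alpha+\beta>1$, choose $q$ with $(1-\beta)^+<q<\min(\alpha,1)$ and apply (i) with some $s>1$. The derivative is $\mu(c\cdot\nabla\hat f)$, and $c\cdot\nabla\hat f_T\to c\cdot\nabla\hat f$ in $\cB^{q-1}$.

Suppose now that $\nu=\dv(c\mu)$ is a finite measure. For smooth $f$, the function $u=\int_0^T(P^\eps_tf-\mu_\eps(f))\,dt$ is smooth and $L_\eps u=P^\eps_Tf-f$. Integrating against $\mu$ gives $\mu(P^\eps_Tf)-\mu(f)=-\eps\int u\,d\nu$. Letting $T\to\infty$,
\[
\mu_\eps(f)-\mu(f)=-\eps\int R_\eps f\,d\nu .
\]
This extends to $f\in\cC^1$ by density. The derivative is thus $-\int\hat f\,d\nu=\lim_T\int c\cdot\nabla\hat f_T\,d\mu$.
\end{proof}

\begin{corollary}\label{co:lln}
Let $f\in\cC(\T^d)$. As $T\to\infty$ and $\eps\to0$, the averages $T^{-1}\int_0^Tf(Z^{x,\eps}_t)\,dt$ and $T^{-1}\sum_{0\le k<T}f(Z^{x,\eps}_k)$ converge to $\mu(f)$ in $L^2(\P)$, uniformly in $x$.
\end{corollary}

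\begin{proof}
By density we may take $f$ smooth. For $f_\eps=f-\mu_\eps(f)$, Theorem~\ref{th:gap} gives $|\E f_\eps(Z_t)f_\eps(Z_u)|\le Ke^{-\gamma|t-u|}$. Moreover $\mu_\eps(f)\to\mu(f)$.
\end{proof}

\section{The homogenization theorem}\label{s:homo}

The mean velocity of \eqref{sde} is $v(\eps)=\mu_\eps(b+\eps c)$. We write $\Rightarrow$ for convergence in law in $\cC(\R_+;\R^d)$ with the locally uniform topology. Our main result is the following.

\begin{theorem}\label{th:homo}
Assume \ref{a1} and \ref{a2}, and let $x_\eps\to x$ as $\eps\downarrow0$.
\begin{enumerate}
\item[(i)] The limit
\[
A=\lim_{T\to\infty}\int(I+\nabla\hat b_T)\,a\,(I+\nabla\hat b_T)^*\,d\mu
\]
exists, and $X^{x_\eps,\eps}_t-\eps^{-1}v(\eps)t\Rightarrow x+A^{1/2}W_t$, where $W$ is a standard Brownian motion in $\R^d$.
\item[(ii)] For every $0\le s<\alpha+\beta$, $v(\eps)$ differs from a polynomial by $O(|\eps|^s)$.
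\item[(iii)] If \ref{a3} holds, in particular if $\alpha+\beta>1$, then the limit
\[
C=\lim_{T\to\infty}\int(I+\nabla\hat b_T)\,c\,d\mu
\]
exists, and
\[
X^{x_\eps,\eps}_t-\eps^{-1}\mu(b)t\ \Rightarrow\ X^x_t:=x+Ct+A^{1/2}W_t .
\]
\end{enumerate}
\end{theorem}

By (i), $X^{x,\eps}$ converges in law if and only if $v(\eps)/\eps$ has a finite limit. If $\alpha>1$, then $\hat b_T\to\hat b$ in $\cC^1$, and we recover the formulas of \cite{HP} for $A$ and $C$.

We cannot apply It\^o's formula to $\hat b$. We use instead the corrector $\hat b^\eps=R_\eps(b+\eps c)$ of the perturbed diffusion, which needs no differentiability. For $Z=Z^{x,\eps}$, put
\[
N_t=Z_t-Z_0-v(\eps)t+\hat b^\eps(Z_t)-\hat b^\eps(Z_0),\qquad Q_\eps(x)=\E\,N_1N_1^* .
\]

\begin{lemma}\label{le:mart}
For small $|\eps|$, the process $N$ is a martingale, and $\sup_{t\le1}|N_t|$ has moments of all orders bounded uniformly in $x$ and $\eps$. The function $Q_\eps$ is continuous and periodic, and $Q_\eps\to Q_0$ uniformly. The limit $A$ exists and equals $\mu(Q_0)$.
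\end{lemma}

\begin{proof}
For H\"older $f$ we have $P^\eps_tR_\eps f-R_\eps f=-\int_0^t(P^\eps_uf-\mu_\eps(f))\,du$. By the Markov property,
\begin{equation}\label{dynkin}
R_\eps f(Z_t)-R_\eps f(Z_0)+\int_0^t\bigl(f(Z_u)-\mu_\eps(f)\bigr)du
\end{equation}
is a martingale. Taking $f=b+\eps c$ and adding $\int_0^t\sigma(Z_u)\,dW_u$, we get $N$. The moment bounds follow. By Corollary~\ref{co:response}, $v(\eps)\to\mu(b)$ and $\hat b^\eps\to\hat b$ uniformly. With the continuity of $Z^{x,\eps}_1$ in $(x,\eps)$, this gives the claims on $Q_\eps$.

Let $\eps=0$. Since $\hat b_T$ is smooth and $L\hat b_T=P_Tb-b$, It\^o's formula yields
\[
Z_1-Z_0-\int_0^1P_Tb(Z_u)\,du+\hat b_T(Z_1)-\hat b_T(Z_0)=\int_0^1(I+\nabla\hat b_T)\sigma(Z_u)\,dW_u .
\]
As $T\to\infty$, the left side tends to $N_1$ uniformly. We start $Z$ from $\mu$ and apply It\^o's isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homo}]
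Start $Z$ from $x_\eps/\eps$. The martingale $\eps N_{\lfloor t/\eps^2\rfloor}$ has predictable covariation $\eps^2\sum_{k<\lfloor t/\eps^2\rfloor}Q_\eps(Z_k)$, whose jumps are $O(\eps^2)$. By Lemma~\ref{le:mart} and Corollary~\ref{co:lln}, this covariation tends to $tA$ in probability. Moreover,
\[
\E\max_{k\le t/\eps^2}\ \sup_{u\le1}|\eps N_{k+u}-\eps N_k|^4\le K(1+t)\eps^2 .
\]
The martingale central limit theorem \cite[Theorem~7.1.4]{EK} therefore gives $\eps N_{t/\eps^2}\Rightarrow A^{1/2}W_t$. Since
\[
X^{x_\eps,\eps}_t-\eps^{-1}v(\eps)t=x_\eps+\eps N_{t/\eps^2}+O(\eps),
\]
this proves (i). Part (ii) is Corollary~\ref{co:response}(i) for $b$ and $c$, with $q\in\cI$ such that $q+\beta>s$. Under \ref{a3}, Corollary~\ref{co:response}(ii) gives
\[
\frac{v(\eps)-\mu(b)}\eps=\mu_\eps(c)+\frac{\mu_\eps(b)-\mu(b)}\eps\longrightarrow C ,
\]
so (iii) follows from (i).
\end{proof}

The applications to PDEs also use the following averaging statement, whose proof is that of \cite[Lemma~4.2]{Par}.

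\begin{proposition}\label{pr:avg}
Assume \ref{a1}--\ref{a4}. Let $f\in\cC(\R^d\times\T^d)$ and $\bar f(x)=\int f(x,y)\,\mu(dy)$. Then
\[
\int_0^t\Bigl[f\Bigl(X^{x,\eps}_u,\frac{X^{x,\eps}_u}\eps\Bigr)-\bar f(X^{x,\eps}_u)\Bigr]du\longrightarrow0
\]
in probability, locally uniformly in $t$.
\end{proposition}

\begin{proof}
The laws of $X^{x,\eps}$ are tight as $\eps\to0$. Up to an error which is small in probability, we can therefore restrict the slow argument to a compact set and freeze it on each interval of a fine partition independent of $\eps$. On each interval we apply the Markov property and Corollary~\ref{co:lln}, which holds uniformly over compact subsets of $\cC(\T^d)$.
\end{proof}

\section{The image of the homogenized diffusion matrix}\label{s:image}

\subsection{Statement of the result}

For a continuous loop $\gamma\colon[0,1]\to\T^d$ with lift $\bar\gamma$, let $[\gamma]=\bar\gamma(1)-\bar\gamma(0)\in\Z^d$. Let $S^\circ$ be the interior of the support $S$ of $\mu$.

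\begin{theorem}\label{th:image}
Under \ref{a1} and \ref{a2}, the set $S^\circ$ is not empty, $\mu(b)\in\im A$, and
\[
\im A=\spn\{[\gamma]:\gamma\subset S^\circ\}=\spn\{[\gamma]:\gamma\subset S\}.
\]
In particular, $A$ is invertible if $\mu$ has full support.
\end{theorem}

The first equality was obtained in \cite[Section~4]{HP} under (H.1)--(H.4), by differentiating the corrector along controlled paths. Our proof uses only its continuity.

\subsection{Proof of the result}

Let $x\in S$. By Proposition~\ref{pr:zero}, for large $t$ the functional $F=Z^x_t$ has a surjective derivative with positive probability. By the Cameron--Martin theorem and continuity, almost surely $F(\omega+\cH)$ lies in the lift $\bar S\subset\R^d$ of $S$. Submersions are open, so $S^\circ\ne\emptyset$.

Next let $\xi\in\ker A$, and put $\ell(x)=\langle\xi,x+\hat b(x)\rangle$. The function $\langle Q_0\xi,\xi\rangle$ is continuous and nonnegative with mean zero, so it vanishes on $S$. As $S$ is invariant, the martingale $\langle\xi,N_t\rangle$ vanishes for every starting point in $\bar S$. That is,
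\begin{equation}\label{level}
\ell(Z^x_t)=\ell(x)+t\langle\xi,\mu(b)\rangle\quad\text{almost surely, for }x\in\bar S .
\end{equation}
Let $x,x'\in\bar S$. By \ref{a2}, $p(t;x,\cdot)$ and $p(t;x',\cdot)$ are not mutually singular for large $t$. So the two level sets of $\ell$ given by \eqref{level} have intersecting projections on $\T^d$, and $\ell(x)-\ell(x')\in\langle\xi,\Z^d\rangle$. Thus $\ell$ takes only countably many values on $\bar S$. Being continuous, it is constant along every curve in $\bar S$. Applied to lifts of loops, this gives $\langle\xi,[\gamma]\rangle=0$ for all $\gamma\subset S$. Applied to $t\mapsto Z^x_t$, it gives $\langle\xi,\mu(b)\rangle=0$. So $\im A$ contains $\mu(b)$ and both spans.

Conversely, let $\xi$ be orthogonal to $[\gamma]$ for all $\gamma\subset S^\circ$. Take a small ball $B\subset S^\circ$ and $x\in B$. The homeomorphisms $\phi_t$ map $S$ into $S$, hence $S^\circ$ into $S^\circ$. On the event $\{\phi_t(x)\in B\}$, we can close the path by a segment in $B$ to get a loop in $S^\circ$. Hence
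\[
\liminf_{t\to\infty}\P\bigl(|\langle\xi,Z^x_t-x\rangle|\le|\xi|\bigr)\ge\mu(B)>0 .
\]
By Theorem~\ref{th:homo} with $c=0$, the variable $t^{-1/2}\langle\xi,Z^x_t-x-t\mu(b)\rangle$ is asymptotically normal with variance $\langle A\xi,\xi\rangle$. If this variance were positive, the probability of lying in an interval of length $2|\xi|t^{-1/2}$ would tend to zero, uniformly over such intervals. So $A\xi=0$. \qed

\section{Homogenization of the elliptic problem}\label{s:ell}

Given Theorem~\ref{th:homo}, this section and the next follow the scheme of \cite{Par,HP}. Let $D$ be a bounded domain with $\cC^1$ boundary, $g\in\cC(\partial D)$ and $f\in\cC(\R^d\times\T^d)$. Let $\tau^{x,\eps}$ and $\tau^x$ be the exit times of $X^{x,\eps}$ and $X^x$ from $\overline D$. The solution of \eqref{ellip} is
\[
u^\eps(x)=\E\Bigl[g(X^{x,\eps}_{\tau^{x,\eps}})\exp\int_0^{\tau^{x,\eps}}f\Bigl(X^{x,\eps}_t,\frac{X^{x,\eps}_t}\eps\Bigr)dt\Bigr].
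\]
Put $\cL_0=\frac12\sum A_{ij}\partial_i\partial_j+C\cdot\nabla$. If $A$ is invertible, the principal Dirichlet eigenvalue of $-\cL_0$ in $D$ is
\[
\lambda_1=-\lim_{T\to\infty}T^{-1}\log\sup_{x\in\overline D}\P(\tau^x\ge T)>0 .
\]

\begin{theorem}
Assume \ref{a1}--\ref{a4}, that $A$ is invertible, and that $f<\lambda_1$ on $\overline D\times\T^d$. Then $u^\eps$ is well defined for small $\eps$, and for every $x\in D$,
\[
u^\eps(x)\to u(x)=\E\Bigl[g(X^x_{\tau^x})\exp\int_0^{\tau^x}\bar f(X^x_t)\,dt\Bigr].
\]
This is the Feynman--Kac solution of $\cL_0u+\bar fu=0$ in $D$, $u=g$ on $\partial D$.
\end{theorem}

\begin{proof}
Since $A$ is invertible and $\partial D$ is $\cC^1$, the exit time is a continuous function of the path, almost surely for the law of $X^x$. By Theorem~\ref{th:homo} and Proposition~\ref{pr:avg}, the variables under the expectation converge in law. To see that they are uniformly integrable, choose $\lambda\in(0,\lambda_1)$ above the maximum of $f$ on $\overline D\times\T^d$, and $T$ with $\sup_x\P(\tau^x\ge T)<e^{-\lambda T}$. The paths that stay in $\overline D$ up to time $T$ form a closed set, and Theorem~\ref{th:homo} allows moving starting points. Hence $\sup_x\P(\tau^{x,\eps}\ge T)\le e^{-\lambda T}$ for small $\eps$. The Markov property gives $\P(\tau^{x,\eps}\ge nT)\le e^{-\lambda nT}$, which suffices.
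\end{proof}

\section{Homogenization of the parabolic problem}\label{s:par}

Let $e\in\cC^1(\T^d)$ with $\mu(e)=0$, let $f$ be bounded and continuous on $\R^d\times\T^d$, and let $g$ be continuous with at most polynomial growth. With $Y^\eps_t=\eps^{-1}\int_0^te(X^{x,\eps}_u/\eps)\,du$, the solution of \eqref{parab} is
\[
u^\eps(t,x)=\E\Bigl[g(X^{x,\eps}_t)\exp\Bigl(Y^\eps_t+\int_0^tf\Bigl(X^{x,\eps}_u,\frac{X^{x,\eps}_u}\eps\Bigr)du\Bigr)\Bigr].
\]

\begin{theorem}
Under \ref{a1}--\ref{a4}, the limits as $T\to\infty$
\[
B=\lim\int(I+\nabla\hat b_T)a\nabla\hat e_T\,d\mu,\quad
k_1=\lim\int c\cdot\nabla\hat e_T\,d\mu,\quad
k_2=\lim\int\langle a\nabla\hat e_T,\nabla\hat e_T\rangle\,d\mu
\]
exist, and $u^\eps$ converges pointwise to the Feynman--Kac solution of
\[
\partial_tu=\cL_0u+B\cdot\nabla u+\bigl(\bar f+k_1+\tfrac12k_2\bigr)u,\qquad u(0,\cdot)=g .
\]
\end{theorem}

\begin{proof}
Let $N'$ be the martingale \eqref{dynkin} for the function $e$. Then
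\[
Y^\eps_t=\eps N'_{t/\eps^2}+\eps^{-1}\mu_\eps(e)t+O(\eps),
\]
and $\eps^{-1}\mu_\eps(e)\to k_1$ by Corollary~\ref{co:response}. The proofs of Lemma~\ref{le:mart} and Theorem~\ref{th:homo} apply to the pair $(N,N')$; It\^o's formula for $\hat e_T$ is obtained by approximating $e$ in $\cC^1$ by smooth functions. So $B$ and $k_2$ exist, and $(X^{x,\eps},Y^\eps)$ converges in law to a Brownian motion $(X^x,Y)$ with drift $(C,k_1)$ and covariance $\bigl(\begin{smallmatrix}A&B\\B^*&k_2\end{smallmatrix}\bigr)$.

The increments $N'_{k+1}-N'_k$ are uniformly bounded, so the Azuma--Hoeffding inequality bounds every exponential moment of $Y^\eps_t$ uniformly for small $\eps$. Burkholder's inequality does the same for the moments of $X^{x,\eps}_t$. With Proposition~\ref{pr:avg}, we get
\[
u^\eps(t,x)\to\E\Bigl[g(X^x_t)\exp\Bigl(Y_t+\int_0^t\bar f(X^x_u)\,du\Bigr)\Bigr].
\]
By Girsanov's theorem, the weight $\exp(Y_t-k_1t-\frac12k_2t)$ adds the drift $B$ to $X^x$.
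\end{proof}

\section{Examples and counterexamples}\label{s:ex}

Our first example shows that Theorem~\ref{th:homo} can apply although H\"ormander's condition holds nowhere. On $\T^2$, with coordinates $(\theta,y)$, take
\[
b=(1,0),\qquad\sigma_1=(\chi_1(\theta),0),\qquad\sigma_2=(0,\chi_2(\theta)),
\]
where $\chi_1,\chi_2\ge0$ are smooth, not identically zero, and have disjoint supports. Near each point, the $\sigma_j$ and their brackets are all horizontal or all vertical, so $V=\emptyset$. The first coordinate is a diffusion on the circle which satisfies (H.2) and whose invariant measure has full support. Given this coordinate, the second is Gaussian with variance $\int_0^t\chi_2(\theta_u)^2du$, which tends to infinity in probability, uniformly in the starting point. So \ref{a2} holds. For $t>1$, the matrix $M_t$ is singular only if $\theta$ has avoided $\{\chi_2>0\}$, and then its kernel is spanned by $(0,1)$, which $J_t^*$ fixes. Hence $\Lambda_s(t)=\Lambda_0(t)$ for all $s$, and $\alpha=\beta=\infty$.

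We now show that the threshold $\alpha+\beta>1$ is optimal. This cannot be done in dimension one. There, on the event $\{M^x_t=0\}$, the path solves $\dot z=b(z)$ inside $\{\sigma=0\}$. By uniqueness this event has probability $0$ or $1$, so Proposition~\ref{pr:zero} gives $\alpha=\beta=\infty$.

\begin{theorem}\label{th:counter}
Let $\alpha,\beta\in(0,\infty)$. There are coefficients $b,c,\sigma$ on $\T^2$ with exponents $\alpha$ and $\beta$ which satisfy \textup{(H.1)}, \textup{(H.2)} and \textup{(H.4)} of \cite{HP}, for which the parabolic H\"ormander condition holds outside a segment, and which have the following properties.
\begin{enumerate}
\item[(i)] If $\alpha<1$, the corrector $\hat b$ is not Lipschitz.
\item[(ii)] There is $\delta>0$ such that, for small $\eps>0$,
\[
|v(\eps)|\ge\begin{cases}\delta\,\eps^{\alpha+\beta}&\text{if }\alpha+\beta<1,\\ \delta\,\eps\log(1/\eps)&\text{if }\alpha+\beta=1.\end{cases}
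\]
In both cases $|X^{x,\eps}_t|\to\infty$ in probability for all $t>0$. If $e=f=0$ and $g$ vanishes at infinity, the solution of \eqref{parab} therefore tends to $0$ at all positive times.
\end{enumerate}
\end{theorem}

The idea is that trajectories are first pressed against a segment and then driven away from it, which amplifies a small transverse drift. At distance $y$ from the segment, the gradient of the corrector is at least of order $y^{\alpha-1}$, and the invariant density is on average at least of order $y^{\beta-1}$. Their product is not integrable when $\alpha+\beta\le1$.

\begin{proof}
\emph{Step 1: the coefficients.} Let $Q=[-\frac14,\frac14]^2$ and $\Sigma=[-\frac14,\frac14]\times\{0\}$. Let $\chi\ge0$ be smooth on $\T^2$, even in $y$, with zero set $Q$. Let $k(\theta)=\kappa(\theta-\theta_0)$, where $\kappa>0$ and $|\theta_0|<\frac14$ are chosen in Step~2. Let $b_2$ be smooth on $\T^2$, odd in $y$, and equal to $k(\theta)y$ on $Q$. We take $b=(0,b_2)$, $c=(0,-1)$, $\sigma_1=(1,0)$ and $\sigma_2=(0,\chi)$, so that \eqref{sde} reads
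\[
d\theta=dW^1,\qquad dy=\bigl(b_2(\theta,y)-\eps\bigr)dt+\chi(\theta,y)\,dW^2 .
\]
The generator is elliptic on the connected open set $\T^2\setminus Q$, which can be reached from any point in any given time by steering $\theta$. So (H.2) holds, and with it \ref{a2}. Every point can be approached from every other one: move to $\theta=\frac12$, adjust $y$, then move $\theta$ quickly. By the support theorem \cite{StV}, $\mu$ has full support. The reflection $y\mapsto-y$ preserves $L$, hence $\mu$, so $\mu(b)=0$.

On $Q$ we have
\[
L_\eps=\tfrac12\partial_\theta^2+(k(\theta)y-\eps)\partial_y ,
\]
and the bracket of $\partial_\theta$ with the drift is $\kappa y\,\partial_y$. So $V\supset\T^2\setminus\Sigma$. For $\eps>0$ the drift is transverse to $\Sigma$. H\"ormander's theorem \cite{Hor} then applies to $L_\eps^*$ on the whole torus, and $\mu_\eps$ has a smooth density.

\smallskip
\emph{Step 2: the exponents.} Let $\eps=0$. By Remark~\ref{re:compare}, $M_t$ is almost surely invertible unless the path stays in $\Sigma$ up to time $t$. A path starting in $\Sigma$ stays there as long as $|\theta|\le\frac14$. Along it,
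\[
J_t=\operatorname{diag}\Bigl(1,\exp\int_0^tk(\theta_u)\,du\Bigr),\qquad M_t=\operatorname{diag}(t,0).
\]
Hence
\[
\Lambda_s(t)=\sup_\theta\E_\theta\Bigl(\exp\int_0^tsk(\theta_u)\,du\,;\ \sup_{u\le t}|\theta_u|\le\tfrac14\Bigr).
\]
This tends to zero if and only if the top Dirichlet eigenvalue $\lambda(s)$ of $\frac12\partial_\theta^2+sk$ on $(-\frac14,\frac14)$ is negative. The function $\lambda$ is convex and $\lambda(0)<0$. By the Rayleigh principle, $\cI=(-1/\nu_-,1/\nu_+)$ and $\lambda$ vanishes at both endpoints, where
\[
\nu_\pm=\sup_{0\ne\varphi\in H^1_0}\frac{\pm2\int k\varphi^2}{\int(\varphi')^2}.
\]
These numbers are proportional to $\kappa$, continuous in $\theta_0\in[-\frac14,\frac14]$, and positive for $|\theta_0|<\frac14$. We have $\nu_+=0<\nu_-$ at $\theta_0=\frac14$, and $\nu_-=0<\nu_+$ at $\theta_0=-\frac14$. So we can choose first $\theta_0$ and then $\kappa$ such that $\nu_+=1/\alpha$ and $\nu_-=1/\beta$.

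Let $\varphi_+$ and $\varphi_-$ be positive Dirichlet eigenfunctions for $s=\alpha$ and $s=-\beta$. Both have simple zeros at $\pm\frac14$, so $\varphi_+\ge\delta\varphi_-$. On $Q_+=(-\frac14,\frac14)\times(0,\frac14)$, the functions
\[
H_+=\varphi_+(\theta)\,y^\alpha,\qquad H_-=\varphi_-(\theta)\,y^{-\beta}
\]
satisfy $LH_\pm=0$.

\smallskip
\emph{Step 3: the corrector.} Put $\Phi_T=y+(\hat b_T)_2$ and $\Phi=y+\hat b_2$. Then $\Phi_T(\theta,y)$ is the expectation of $y_T$ for $\eps=0$. The flow maps vertical lines to vertical lines and preserves their order, so $\Phi_T$ and its uniform limit $\Phi$ are nondecreasing in $y$. Thus $w=\partial_y\Phi$ is a nonnegative measure on $\T^2$. Since $L\Phi=0$ in the sense of distributions, H\"ormander's theorem shows that $w$ is smooth outside $\Sigma$. There it solves
\[
Lw+\chi\,\partial_y\chi\,\partial_yw+(\partial_yb_2)w=0 .
\]
By Bony's strong maximum principle \cite{Bony}, the zeros of a nonnegative solution propagate along the integral curves of $\sigma_1$ and $\sigma_2$. A zero with $y\ne0$ would thus force $w$ to vanish on the circle $\theta=\frac12$, over which its integral is $1$. So $w>0$ for $y\neq0$.

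In particular $yw\ge\delta H_+$ on the top side of $Q_+$. The same holds on the vertical sides, where $H_+=0$. On $Q_+$, the equation for $w$ gives $L(yw)=0$. Started in $Q_+$, the process leaves $Q_+$ in finite time through one of these three sides, since $y_t=y_0\exp\int_0^tk(\theta_u)\,du$ until then. Up to the exit time, $yw$ is a nonnegative local martingale and $H_+$ is a bounded martingale. Optional stopping gives
\begin{equation}\label{wlow}
w\ge\delta\,\varphi_+(\theta)\,y^{\alpha-1}\qquad\text{on }Q_+ .
\end{equation}
This proves (i).

\smallskip
\emph{Step 4: the invariant measure.} We claim that there is $r_0\in(0,\frac18)$ such that, for small $\eps>0$,
\begin{equation}\label{mulow}
\int_{Q_+\cap\{r\le y\le2r\}}\varphi_-(\theta)\,d\mu_\eps\ge\delta r^\beta\qquad(\eps\le r\le r_0).
\end{equation}
Fix $z_0>4^\beta\max\varphi_-$. Let $\Psi$ be smooth and zero on $(-\infty,z_0]$, with $\Psi''>0$ on $(z_0,\infty)$ and $\Psi'\le1$. Then $0\le\Psi(H_-)\le H_-$. Since $L_\eps H_-=\eps\beta H_-/y\ge0$, we have on $Q_+$
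\[
L_\eps\Psi(H_-)\ge\Gamma:=\tfrac12\Psi''(H_-)(\partial_\theta H_-)^2 .
\]
The function $\Gamma$ is continuous, nonnegative, independent of $\eps$ and not identically zero. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Choose $r_0<\frac18$ so that $\Gamma_0=\eta(y/r_0)\Gamma$ is not identically zero.

By the choice of $z_0$, the function $u_r=\eta(y/r)\Psi(H_-)$ is smooth with compact support in $Q_+$, and so is $\Gamma_0$. For $\eps\le r\le r_0$ we have on $Q_+$
\[
L_\eps u_r=\eta(y/r)L_\eps\Psi(H_-)+\frac{k(\theta)y-\eps}r\,\eta'(y/r)\Psi(H_-)
\ge\Gamma_0-Kr^{-\beta}\varphi_-(\theta)\mathbf 1_{\{r\le y\le2r\}} .
\]
The left side has mean zero under $\mu_\eps$. Moreover $\mu_\eps(\Gamma_0)\to\mu(\Gamma_0)$, which is positive because $\mu$ has full support. This proves \eqref{mulow}.

\smallskip
\emph{Step 5: the velocity.} We integrate $L_\eps(\hat b_T)_2=P_Tb_2-b_2-\eps\partial_y(\hat b_T)_2$ against $\mu_\eps$. Since $v_2(\eps)=\mu_\eps(b_2)-\eps$, this gives
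\[
v_2(\eps)=\mu_\eps(P_Tb_2)-\eps\,\mu_\eps(\partial_y\Phi_T).
\]
Let $T\to\infty$. Then $P_Tb_2\to0$ uniformly, and $\partial_y\Phi_T\to w$ as distributions. The density of $\mu_\eps$ is smooth and $w$ is a nonnegative measure. Using \eqref{wlow}, $\varphi_+\ge\delta\varphi_-$ and \eqref{mulow}, we obtain
\[
-v_2(\eps)\ge\eps\int_{Q_+}w\,d\mu_\eps\ge\delta\eps\sum_{j\ge0:\ 2^{-j}r_0\ge\eps}(2^{-j}r_0)^{\alpha+\beta-1}.
\]
This gives the bounds in (ii). They imply $|v(\eps)|/\eps\to\infty$, so $|X^{x,\eps}_t|\to\infty$ in probability by Theorem~\ref{th:homo}(i).
\end{proof}

\begin{remark}
For $\alpha<1<\alpha+\beta$, these examples homogenize by Theorem~\ref{th:homo}, although \eqref{H3} fails and the corrector is not Lipschitz. For $\alpha+\beta\le1$, they show that the order in Theorem~\ref{th:homo}(ii) cannot exceed $\alpha+\beta$. Altogether, for given $\alpha,\beta\in(0,\infty)$, all operators with these exponents that satisfy \ref{a1}, \ref{a2} and \ref{a4} homogenize if and only if $\alpha+\beta>1$. We do not claim that this inequality is necessary for an individual operator; the case $c=0$ shows that it is not.
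\end{remark}

\end{document}
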